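\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Dehn}{Dehn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Distortion and Vanishing of Topological Invariants]{Distortion and the Vanishing of Topological Invariants for Schatten $p$ Multiplicative Maps}
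\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glebe showed that the $k$th Chern character of a sequence of maps that is asymptotically multiplicative in the unnormalized Schatten $p$-norm vanishes for $p\le k$. We extend the vanishing to $p>k$ on homology classes that are distorted with respect to area. The new range is optimal for every even homology class of the Heisenberg groups of dimension at least five, where it ends at $k$ or at $k+\frac12$. For $k\ge2$, every element of $\frac12\Z$ beyond $k$ is the exact endpoint for a class in some nilpotent group. We also construct a torsion-free virtually polycyclic group whose invariants vanish for every finite $p$, but not in the operator norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable discrete group. Write $\|\cdot\|_p$ for the unnormalized Schatten $p$-norm and $\|\cdot\|_\infty$ for the operator norm. For a function $\rho:\Gamma\to U(m)$ and a finite set $F\subseteq\Gamma$, put
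$$\df_p(\rho,F)=\max_{g,h\in F}\|\rho(g)\rho(h)-\rho(gh)\|_p.$$
A sequence $\rho_n:\Gamma\to U(m_n)$ is a {\em $p$-asymptotic homomorphism} if $\df_p(\rho_n,F)\to0$ for every $F$. The group is {\em stable in the $p$-norm} if every such sequence is pointwise asymptotic, in that norm, to a sequence of representations. The case $p=2$ is the Frobenius stability of~\cite{DGLT}, and the case $p=\infty$ is matricial stability.

The standard obstruction to stability is topological. An $\infty$-asymptotic homomorphism gives vector bundles $E^Y_{\rho_n}$ over compact subsets $Y$ of $B\Gamma$~\cite{CGM}. Their Chern characters pair with a class $c\in H_{2k}(\Gamma;\Q)$, $k\ge1$, to give numbers $\langle\ch_k(\rho_n),c\rangle$, which vanish for representations. When $k=1$ these are the winding numbers of Kazhdan~\cite{Kaz} and of Exel and Loring~\cite{ExL}; see~\cite{DG}. We say that $c$ is {\em detected in the $p$-norm} if some $p$-asymptotic homomorphism has $\langle\ch_k(\rho_n),c\rangle\ne0$ for infinitely many $n$. Dadarlat~\cite{Dad} proved that nonzero even rational homology is detected in the operator norm for a large class of groups, which includes the residually finite amenable groups. Glebe~\cite{frob,cup} detected certain classes of degree two for every $p>1$.

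The starting point of this paper is the theorem of Glebe~\cite[Theorem 1.1]{G} that no class of degree $2k$ is detected when $p\le k$. This bound cannot be raised for all groups at once, because the fundamental class of $\Z^{2k}$ is detected for every $p>k$~\cite[Remark 8.6]{DG}. For $p>k$, the only vanishing results we know of are consequences of stability theorems such as those of~\cite{DGLT,LO,BLSW}.

We show that the range of vanishing depends on the large scale geometry of the class. Each simplex in the bar complex of a finitely presented group has an area, which counts the relators needed to fill its triangles. Call a class {\em $p$-negligible} if it bounds an infinite summable chain in which the simplices of area greater than $t$ have total mass $O(t^{-p})$ (Definition~\ref{negligible}). Our main result is the following.

\begin{theorem}\label{main}
Let $\Gamma$ be a countable discrete group, $k\ge1$, $c\in H_{2k}(\Gamma;\Q)$ and $1\le p<\infty$. Suppose that $p\le k$ or that $c$ is $p$-negligible. Then there are a finite set $F\subseteq\Gamma$ and a constant $C$ such that every $\infty$-asymptotic homomorphism $\rho_n$ satisfies
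\begin{equation}\label{ineq}
|\langle\ch_k(\rho_n),c\rangle|\le C\df_p(\rho_n,F)^p
\end{equation}
for all large $n$. In particular, if $\rho_n$ is a $p$-asymptotic homomorphism, then $\langle\ch_k(\rho_n),c\rangle=0$ for all large $n$.
\end{theorem}

The case $p\le k$ is Glebe's theorem, and the other case is new. Whenever the pairing is nonzero, \eqref{ineq} forces $m_n$ to be at least a constant times $\df_\infty(\rho_n,F)^{-p}$. This improves the exponent $k$ in~\cite[Corollary 1.2]{G}.

The new range is sharp for a natural family of groups. Let $G$ be a Carnot group with dilations $\delta_t$, and let $\Gamma$ be a lattice with $\delta_2(\Gamma)\subseteq\Gamma$. A homology or cohomology class has {\em weight} $w$ if $\delta_2$ multiplies it by $2^w$. By Nomizu's theorem~\cite{Nom}, rational homology is the direct sum of its weight spaces, and weights in degree $2k$ are at least $2k$. A {\em graded subnilmanifold} of $\Gamma\backslash G$ is a compact submanifold $(\Gamma\cap H)\backslash H$, where $H$ is a connected subgroup invariant under the dilations.

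\begin{theorem}\label{carnot}
Let $\Gamma$ be such a lattice, with quadratic Dehn function. Let $c\in H_{2k}(\Gamma;\Q)$ be nonzero of weight $w$, and let $1\le p<\infty$.
\begin{enumerate}
\item The following are equivalent: $p\le w/2$; the class $c$ is $p$-negligible; the inequality~\eqref{ineq} holds for some $F$ and $C$.
\item If $c$ has nonzero intersection number with a graded subnilmanifold, then $c$ is detected in the $p$-norm if and only if $p>w/2$.
\end{enumerate}
\end{theorem}

For the higher Heisenberg groups this settles every class.

\begin{corollary}\label{heis}
Let $\Gamma$ be the integer Heisenberg group of dimension $2d+1\ge5$, and let $c\in H_{2k}(\Gamma;\Q)$ be nonzero, with $k\ge1$. If $2k\le d$, then $c$ is detected exactly for $p>k$. If $2k>d$, then $c$ is detected exactly for $p>k+\frac12$.
\end{corollary}

\begin{corollary}\label{jets}
For all integers $k\ge2$ and $j\ge0$, some finitely generated torsion-free nilpotent group has a class of degree $2k$ that is detected exactly for $p>k+\frac j2$.
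\end{corollary}

Exponential distortion gives vanishing for every finite $p$.

\begin{theorem}\label{exp}
Let $\Gamma$ be finitely presented with subexponential Dehn function. Let $N$ be a finitely generated nilpotent normal subgroup whose word length satisfies $|x|_\Gamma\le C\log(2+|x|_N)$. Then every class in the kernel of $H_{2k}(\Gamma;\Q)\to H_{2k}(\Gamma/N;\Q)$ is $p$-negligible for all $p<\infty$. Hence no such class is detected for a finite $p$.
\end{theorem}

This lets us separate the operator norm from all the other Schatten norms with a single amenable group.

\begin{corollary}\label{example}
There is a closed aspherical $7$-manifold $M$ with virtually polycyclic fundamental group $\Gamma$ and $H_4(\Gamma;\Q)=\Q c\ne0$ such that the following hold.
\begin{enumerate}
\item If $p<\infty$ and $\rho_n$ is a $p$-asymptotic homomorphism, then for large $n$ we have $\ch_k(E^M_{\rho_n})=0$ for all $k>0$. Moreover, there are an integer $r\ge1$ and representations $\pi_n,\pi_n'$ with $\|\rho_n(g)^{\oplus r}\oplus\pi_n(g)-\pi'_n(g)\|_\infty\to0$ for all $g$.
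\item The class $c$ is detected in the operator norm. Hence some $\infty$-asymptotic homomorphism is not pointwise asymptotic, in operator norm, to a $p$-asymptotic homomorphism for any finite $p$.
\item There are a finite set $F$ and $\eta>0$ such that every $\infty$-asymptotic homomorphism whose pairing with $c$ is eventually nonzero satisfies
$$m_n\ge\exp\big(\eta\df_\infty(\rho_n,F)^{-1/2}\big)$$
for large $n$. This is optimal up to the value of $\eta$.
\end{enumerate}
\end{corollary}

For this group, the results of~\cite{G} apply only when $p\le2$, and the dimension bound they give is quadratic.

We do not determine the exact range for every class of every group. Theorem~\ref{main} gives nothing new when $k=1$, and its hypothesis is not necessary for vanishing in general (Remark~\ref{degree2}). We also do not know whether the intersection hypothesis in Theorem~\ref{carnot}(2) can be dropped.

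Section~2 fixes definitions. Section~3 constructs a bounded cochain that computes the Chern character, and proves the two estimates behind Theorem~\ref{main}. Section~4 gives criteria for negligibility, Section~5 constructs asymptotic homomorphisms from finite covers, and Section~6 proves the results stated above.

The main idea is to attach a cochain to an {\em arbitrary} function $\Gamma\to U(m)$, with no smallness assumption on its defect. The cochain is bounded by a multiple of $m$. Its coboundary on a simplex is bounded, independently of $m$, by the number of large singular values of the defect on that simplex. On a simplex of area $A$, only the singular values of the relators that exceed a constant times $1/A$ contribute. Pairing with a summable chain and adding up the scales produces a Schatten norm.

Several ingredients come from earlier work. The curvature argument for $p\le k$ is Glebe's~\cite{G}; we include a short version of it. Pairing bounded cochains with summable chains, and averaging over an amenable normal subgroup, go back to Gromov~\cite{Gr82}. Homology weighted by word length is studied in~\cite{JOR,EL}, and~\cite{JOR} contains, following Gromov, solvable groups with classes that are not polynomially bounded. Filling a cycle by rescaled copies of fixed chains is a method used by Young~\cite{You}. Pushing forward slowly varying bundles from finite covers is standard in the theory of K-area~\cite{Gr96}.

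\section{Preliminaries}

The letter $C$ denotes a constant that may change from line to line. It never depends on $n$ or on the dimension $m$. We use H\"older's inequality, the inequality $\|x\|_{p'}\le\|x\|_p$ for $p\le p'$, and the inequality $\|x\|_p\le\rank(x)^{1/p}\|x\|_\infty$ without comment.

\begin{definition}\label{bundle}
Let $Y\to B\Gamma$ be a map from a compact Hausdorff space, and let $\tilde Y\to Y$ be the induced principal $\Gamma$-bundle. Choose a finite open cover $\{U_i\}$ and sections $s_i:U_i\to\tilde Y$ with $s_i=g_{ij}s_j$ on $U_i\cap U_j$, for constants $g_{ij}\in\Gamma$. Choose continuous functions $\chi_i\ge0$ that vanish outside $U_i$ and satisfy $\sum\chi_i^2=1$. For an $\infty$-asymptotic homomorphism $\rho_n$, the block matrix
$$a_n=\big[\chi_i\chi_j\,\rho_n(g_{ij})\big]_{i,j}$$
satisfies $\|a_n^2-a_n\|_\infty\to0$. For large $n$, the bundle $E^Y_{\rho_n}$ is the range of the Riesz idempotent of $a_n$ for the half-plane $\operatorname{Re}\zeta>\frac12$.
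\end{definition}

We use the following facts from~\cite[Section 2]{G}, each valid for large $n$. The isomorphism class of $E^Y_{\rho_n}$ does not depend on the choices and is natural in $Y$. It does not change if $\rho_n$ is replaced by $\psi_n$ with $\|\rho_n(g)-\psi_n(g)\|_\infty\to0$ for all $g$. Also, since nearby idempotents are conjugate, $E^Y_{\rho_n}$ is isomorphic to the range of $e_n$ whenever $e_n$ are projection-valued functions with $\|e_n-a_n\|_\infty\to0$.

Given $c\in H_{2k}(\Gamma;\Q)$, choose a finite complex $Y\to B\Gamma$ and a class $c_Y$ that maps to $c$. Put $\langle\ch_k(\rho_n),c\rangle=\langle\ch_k(E^Y_{\rho_n}),c_Y\rangle$. By naturality, two choices agree for large $n$. Since $k!\ch_k$ is integral, these numbers lie in a discrete subgroup of $\Q$ that does not depend on $\rho_n$.

\begin{lemma}\label{words}
Let $S$ generate $\Gamma$, and let $u$ be an element of the free group $\mathbb F(S)$ that represents $g$. There are a finite set $F$ and a constant $C$ with the following property. If $\rho:\Gamma\to U(m)$ is a function and $\varphi:\mathbb F(S)\to U(m)$ is the homomorphism that agrees with $\rho$ on $S$, then
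$$\|\varphi(u)-\rho(g)\|_p\le C\df_p(\rho,F)\qquad(1\le p\le\infty).$$
If $g=1$, the same bound holds for $\|\varphi(u)-1\|_p$.
\end{lemma}

\begin{proof}
We have $\|\rho(1)-1\|_p=\|\rho(1)^2-\rho(1)\|_p$ and
$$\|\rho(s^{-1})-\rho(s)^{-1}\|_p\le\|\rho(s)\rho(s^{-1})-\rho(1)\|_p+\|\rho(1)-1\|_p.$$
Now induct on the length of $u$.
\end{proof}

A {\em $d$-simplex} of $\Gamma$ is an orbit $\sigma=[g_0,\dots,g_d]$ of the left diagonal action on $\Gamma^{d+1}$. Its {\em edges} are the elements $g_i^{-1}g_j$ with $i<j$. Finite linear combinations of simplices, with the usual boundary $\partial$, compute the homology of $\Gamma$. An {\em $\ell^1$-chain} is a formal sum $b=\sum b_\sigma\sigma$ with $\|b\|_1=\sum|b_\sigma|<\infty$. The boundary is continuous for this norm.

\begin{definition}
Let $\Gamma=\langle S\mid R\rangle$ be a finite presentation, and choose a shortest word $w_g$ for each $g\in\Gamma$. If $u\in\mathbb F(S)$ represents $1$, then $\Area(u)$ is the least number of conjugates of elements of $R^{\pm1}$ whose product is $u$. The {\em area} of $\sigma=[g_0,\dots,g_d]$ is
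$$A(\sigma)=1+\sum_{i<j<l}\Area\big(w_{g_i^{-1}g_j}\,w_{g_j^{-1}g_l}\,w_{g_i^{-1}g_l}^{-1}\big).$$
The {\em Dehn function} $\Dehn(t)$ is the largest area of such a word $u$ of length at most $t$. It is {\em quadratic} if it is $O(t^2)$, and {\em subexponential} if it is at most $e^{o(t)}$.
\end{definition}

If all edges of $\sigma$ have length at most $t$, then
\begin{equation}\label{dehn}
A(\sigma)\le1+(d+1)^3\Dehn(3t).
\end{equation}

\begin{definition}\label{negligible}
Consider a group with a finite presentation and words $w_g$ as above. Suppose that a rational homology class is represented by a finite cycle $z$, and that $z=\partial b$ for an $\ell^1$-chain $b$ with
$$\sum_{A(\sigma)>t}|b_\sigma|\le Ct^{-p}\qquad\text{for all }t>0.$$
Then this class, and its image under any homomorphism to a countable group, is called {\em $p$-negligible}.
\end{definition}

\begin{lemma}\label{sum}
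Let $w>0$. For $j\ge0$, let $z_j$ be finite cycles and $b_j$ finite chains with $\partial b_j=z_j-z_{j+1}$ and $\|z_j\|_1\to0$. Suppose that $\|b_j\|_1\le C2^{-wj}$, and that every simplex of $b_j$ has area at most $C2^{wj/p}$. Then the class of $z_0$ is $p$-negligible.
\end{lemma}

\begin{proof}
The chain $b=\sum b_j$ is summable, and $\partial b=z_0$. A simplex of area greater than $t$ occurs in $b_j$ only if $2^{-wj}<C^pt^{-p}$. The sum of $\|b_j\|_1$ over these $j$ is $O(t^{-p})$.
\end{proof}

\section{A Bounded Chern Cochain}

Fix $k\ge1$. In this section $\rho:\Gamma\to U(m)$ is an arbitrary function, simplices have dimension $d\le2k+1$, and constants depend only on $k$. Fix $f\in C_c^\infty(\R)$ with values in $[0,1]$ such that $f=0$ on $(-\infty,\frac13]$ and $f=1$ on $[\frac23,2]$. On the standard simplex $\Delta^d$, let $\chi_i(t)=t_i(\sum_jt_j^2)^{-1/2}$. These functions are smooth and satisfy $\sum\chi_i^2=1$. We write $\partial_i$ for partial derivatives in affine coordinates on $\Delta^d$.

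\begin{definition}
For $\sigma=[g_0,\dots,g_d]$, put $u_{ii}=1$, and for $i<j$ put $u_{ij}=\rho(g_i^{-1}g_j)$ and $u_{ji}=u_{ij}^*$. Define self-adjoint matrix-valued functions on $\Delta^d$ by
$$a_\sigma=[\chi_i\chi_ju_{ij}]_{i,j=0}^d,\qquad e_\sigma=f(a_\sigma).$$
Let $\nu_\sigma(t)$ be the number of eigenvalues of $a_\sigma(t)$ in $(\frac13,\frac23)$, counted with multiplicity. For $d=2k$, define
$$\kappa_\rho(\sigma)=\frac1{k!}\Big(\frac{\sqrt{-1}}{2\pi}\Big)^k\int_{\Delta^{2k}}\Tr\big(e_\sigma(de_\sigma)^{2k}\big).$$
\end{definition}

We have $\|a_\sigma\|_\infty\le\|[\chi_i\chi_j]\|_\infty=1$. On a face of $\Delta^d$, the matrices $a_\sigma$ and $e_\sigma$ are those of the corresponding face of $\sigma$, padded with zeros. In general $e_\sigma$ is not a projection, and $\kappa_\rho$ is not a cocycle. The next lemma measures this failure.

\begin{lemma}\label{cochain}
For every $2k$-simplex $\sigma$ we have $|\kappa_\rho(\sigma)|\le Cm$. For every $(2k+1)$-simplex $\sigma$ we have $|\kappa_\rho(\partial\sigma)|\le C\max_t\nu_\sigma(t)$.
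\end{lemma}

\begin{proof}
Drop the subscript $\sigma$. By Fourier inversion, $e=\int\hat f(\xi)\exp(\sqrt{-1}\,\xi a)\,d\xi$. So $e$ is smooth, and Duhamel's formula gives
$$\|\partial_ie\|_\infty\le\|\partial_ia\|_\infty\int|\xi\hat f(\xi)|\,d\xi\le C.$$
The matrices have size $(d+1)m$, so the first bound follows.

For the second bound, Stokes' theorem shows that $\kappa_\rho(\partial\sigma)$ is a constant times $\int\Tr((de)^{2k+1})$. It therefore suffices to bound by $C\nu(t)$ the trace of any product of $2k+1$ matrices $\partial_ie(t)$.

Fix $t$. Let $\Pi_0$, $\Pi$ and $\Pi_1$ be the spectral projections of $a(t)$ for $[-1,\frac13]$, $(\frac13,\frac23)$ and $[\frac23,1]$. In an eigenbasis of $a(t)$ with eigenvalues $x_\alpha$, Duhamel's formula reads
$$(\partial_ie)_{\alpha\beta}=\frac{f(x_\alpha)-f(x_\beta)}{x_\alpha-x_\beta}\,(\partial_ia)_{\alpha\beta},$$
where the quotient means $f'(x_\alpha)$ if $x_\alpha=x_\beta$. Hence $\Pi_0(\partial_ie)\Pi_0=\Pi_1(\partial_ie)\Pi_1=0$. Thus $\partial_ie=X_i+Y_i$, where
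$$X_i=\Pi_0(\partial_ie)\Pi_1+\Pi_1(\partial_ie)\Pi_0,\qquad Y_i=\Pi(\partial_ie)+(1-\Pi)(\partial_ie)\Pi.$$
Both terms are bounded by $C$ in operator norm, and $\rank Y_i\le2\nu(t)$. Conjugation by the unitary $1-2\Pi_0$ changes the sign of each $X_i$, so a product of $2k+1$ of them has trace zero. Every other term in the expanded product contains some $Y_i$, and so has trace at most $C\nu(t)$ in absolute value.
\end{proof}

We compare $a_\sigma$ with a flat model. Let $v$ be the block column with entries $\chi_ju_{0j}^*$, and put
$$e^0_\sigma=vv^*,\qquad D_\sigma=a_\sigma-e^0_\sigma.$$

\begin{lemma}\label{model}
\begin{enumerate}
\item The matrix $e^0_\sigma$ is a projection, and $e^0_\sigma\,de^0_\sigma\,de^0_\sigma=0$.
\item The only blocks of $D_\sigma$ that can be nonzero are $\chi_i\chi_j\,u_{0i}^*(u_{0i}u_{ij}-u_{0j})$, in position $(i,j)$ with $0<i<j$, and their adjoints.
\item If $D_\sigma(t)=D'+D''$ with $\|D'\|_\infty\le\frac16$, then $\nu_\sigma(t)\le6\|D''\|_1$.
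\end{enumerate}
\end{lemma}

\begin{proof}
We have $v^*v=1$, $v^*dv=dv^*\,v=\sum\chi_j\,d\chi_j=0$ and $dv^*\wedge dv=0$. This gives (1). Part (2) follows by comparing blocks.

For (3), let $\xi$ be a unit vector in the spectral subspace of $a_\sigma(t)$ for $(\frac13,\frac23)$. Then $\|(a_\sigma-\frac12)\xi\|<\frac16$, while $\|(e^0_\sigma-\frac12)\xi\|=\frac12$. Hence $\|D_\sigma\xi\|>\frac13$, and so $\|D''\xi\|>\frac16$. By the min-max principle, $D''$ has at least $\nu_\sigma(t)$ singular values greater than $\frac16$.
\end{proof}

\begin{proposition}\label{represents}
Let $z$ be a finite cycle representing $c\in H_{2k}(\Gamma;\Q)$, and let $\rho_n$ be an $\infty$-asymptotic homomorphism. Then $\kappa_{\rho_n}(z)=\langle\ch_k(\rho_n),c\rangle$ for large $n$.
\end{proposition}

\begin{proof}
Choose a finite $2k$-dimensional simplicial complex $Y\to B\Gamma$ with ordered vertices, and a rational simplicial cycle $z_Y$ that maps to $c$. In Definition~\ref{bundle}, take the $U_i$ to be the open stars, and take the functions $\chi_i$ above in barycentric coordinates. Replacing each simplex $(i_0<\dots<i_{2k})$ of $z_Y$ by $[1,g_{i_0i_1},\dots,g_{i_0i_{2k}}]$ gives a cycle $z'$ of $\Gamma$ that represents $c$.

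The matrices $a_\sigma$ for $\rho_n$, padded with zeros, fit together into a function $a$ on $Y$. We have $\|a-a_n\|_\infty\to0$, because $\|\rho_n(1)-1\|_\infty\to0$ and $\|\rho_n(g^{-1})-\rho_n(g)^*\|_\infty\to0$. By Lemma~\ref{model}(2), $\|D_\sigma\|_\infty\to0$ for each fixed $\sigma$. So for large $n$ the function $e=f(a)$ is a projection, $\|e-a_n\|_\infty\to0$, and the range of $e$ is $E^Y_{\rho_n}$.

Thus $e$ is a classifying map from $Y$ to a Grassmannian, and it is smooth on each simplex. The integrand defining $\kappa_{\rho_n}$ is the pullback of the Chern--Weil form for $\ch_k$ of the tautological bundle. Hence $\kappa_{\rho_n}(z')=\langle\ch_k(\rho_n),c\rangle$.

Finally, $z-z'$ is the boundary of a finite chain. For each simplex $\sigma$ of that chain, Lemmas~\ref{cochain} and~\ref{model}(3) give $\kappa_{\rho_n}(\partial\sigma)=0$ once $\|D_\sigma\|_\infty\le\frac16$.
\end{proof}

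The next estimate is the curvature argument of~\cite{G}.

\begin{proposition}\label{small}
Let $\sigma$ be a $2k$-simplex with $\|D_\sigma\|_\infty\le\frac14$ on $\Delta^{2k}$, and let $F$ contain its edges. Then $|\kappa_\rho(\sigma)|\le C\df_k(\rho,F)^k$.
\end{proposition}

\begin{proof}
Put $\varepsilon=\df_k(\rho,F)$. By Lemma~\ref{model}(2), the matrices $D$ and $\partial_iD$ have $k$-norm at most $C\varepsilon$. The spectrum of $a$ is within $\frac14$ of $\{0,1\}$, so $e$ is a projection and
$$e-e^0=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta-1|=1/2}(\zeta-a)^{-1}D\,(\zeta-e^0)^{-1}\,d\zeta.$$
The resolvents and their derivatives are bounded by $C$ in operator norm. Hence $e-e^0$ and its derivatives have $k$-norm at most $C\varepsilon$. By Lemma~\ref{model}(1), so do the coefficients of $e\,de\,de$. Since $e(de)^{2k}=(e\,de\,de)^k$, H\"older's inequality finishes the proof.
\end{proof}

The following estimate is the one that reaches beyond $p=k$. For an $\ell^1$-chain $b$, put
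$$\tau_b(t)=\sum_{A(\sigma)>t}|b_\sigma|A(\sigma).$$

\begin{proposition}\label{area}
Let $\Gamma=\langle S\mid R\rangle$ be a finite presentation, let $\varphi:\mathbb F(S)\to U(m)$ be a homomorphism, and put $\rho(g)=\varphi(w_g)$. Let $\lambda_1,\lambda_2,\dots$ be the nonzero singular values of $\bigoplus_{r\in R}(\varphi(r)-1)$. If $z=\partial b$ for an $\ell^1$-chain $b$ of degree $2k+1$, then
$$|\kappa_\rho(z)|\le C\sum_i\lambda_i\,\tau_b\Big(\frac1{12\lambda_i}\Big).$$
\end{proposition}

\begin{proof}
Fix a $(2k+1)$-simplex $\sigma$ and put $A=A(\sigma)$. For $0<i<j$ we have $u_{0i}u_{ij}-u_{0j}=(\varphi(u)-1)u_{0j}$, where $u$ is one of the words in the definition of $A$. Write $u$ as a product of $\Area(u)$ conjugates of relators and their inverses, and telescope. Both $\varphi(r)^{-1}-1$ and $(\varphi(r)-1)^*$ equal $-\varphi(r)^*(\varphi(r)-1)$. So Lemma~\ref{model}(2) shows that $D_\sigma(t)$ is a sum of at most $2A$ terms of the form $x(\varphi(r)-1)y$, with $r\in R$ and with $x,y$ contractions.

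Split the singular value decomposition of each $\varphi(r)-1$ at the level $\frac1{12A}$. This gives $D_\sigma(t)=D'+D''$ with
$$\|D'\|_\infty\le\frac16,\qquad\|D''\|_1\le2A\sum_{\lambda_i>1/(12A)}\lambda_i.$$
By Lemmas~\ref{cochain} and~\ref{model}(3),
$$|\kappa_\rho(\partial\sigma)|\le CA(\sigma)\sum_{\lambda_i>1/(12A(\sigma))}\lambda_i.$$
The cochain $\kappa_\rho$ is bounded and $b$ is summable, so $\kappa_\rho(z)=\sum b_\sigma\,\kappa_\rho(\partial\sigma)$. Insert the last estimate and exchange the two sums.
\end{proof}

\section{Negligible Classes}

\begin{lemma}\label{dilation}
Let $\Gamma$ be finitely presented with $\Dehn(t)=O(t^d)$. Let $\theta$ be an endomorphism such that $|\theta^j(g)|_\Gamma=O(2^j)$ for each $g$. If $\theta_*c=2^wc$ with $w>0$, then $c$ is $p$-negligible for every $p\le w/d$.
\end{lemma}

\begin{proof}
Let $z$ represent $c$, and choose a finite chain $y$ with $\partial y=z-2^{-w}\theta_*z$. Put $z_j=2^{-wj}\theta^j_*z$ and $b_j=2^{-wj}\theta^j_*y$. Then $\partial b_j=z_j-z_{j+1}$, and both $\|z_j\|_1$ and $\|b_j\|_1$ are $O(2^{-wj})$. By~\eqref{dehn}, the simplices of $b_j$ have area $O(2^{dj})$. Apply Lemma~\ref{sum}.
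\end{proof}

\begin{lemma}\label{folner}
Let $\Gamma$, $N$ be as in Theorem~\ref{exp}, and let $c$ lie in the kernel of $H_{2k}(\Gamma;\Q)\to H_{2k}(\Gamma/N;\Q)$. There are finite cycles $z_j$ and finite chains $b_j$ such that $z_0$ represents $c$, $\partial b_j=z_j-z_{j+1}$, and $\|z_j\|_1+\|b_j\|_1\le C2^{-j}$. Moreover, all edges of simplices of $b_j$ have length at most $C(j+1)$.
\end{lemma}

\begin{proof}
The balls $B_r$ of $N$ grow polynomially. So for each $j\ge1$ there is an integer $r\in[4^j,2\cdot4^j)$ with
$$|B_{r+1}|/|B_r|\le|B_{2\cdot4^j}|^{4^{-j}}\le1+C2^{-j}.$$
Let $\mu_j\in\Q[N]$ be the uniform probability measure on this ball $B_r$, and let $\mu_0=1$. Then
\begin{equation}\label{inv}
\|x\mu_j-\mu_j\|_1\le C|x|_N2^{-j}\qquad(x\in N).
\end{equation}
By the distortion hypothesis, $\mu_j$ is supported on elements of $\Gamma$-length $O(j+1)$.

Extend the symbol $[g_0,\dots,g_d]$ multilinearly to the group ring, and define
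\begin{align*}
T_j[g_0,\dots,g_d]&=[g_0\mu_j,\dots,g_d\mu_j],\\
H_j[g_0,\dots,g_d]&=\sum_{i=0}^d(-1)^i[g_0\mu_j,\dots,g_i\mu_j,g_i\mu_{j+1},\dots,g_d\mu_{j+1}].
\end{align*}
These maps are well defined on orbits. Since each $\mu_j$ has mass one, $T_j$ is a chain map, and the usual prism identity $\partial H_j+H_j\partial=T_{j+1}-T_j$ holds.

The map from chains of $\Gamma$ to chains of $\Gamma/N$ is onto. So we can represent $c$ by a cycle $z$ whose image is the zero chain. Then $z$ is a finite linear combination of differences
$$[g_0,\dots,g_{2k}]-[g_0x_0,\dots,g_{2k}x_{2k}],\qquad x_i\in N.$$
Changing one entry at a time and using~\eqref{inv}, we see that $T_j$ and $H_j$ send each such difference to a chain of norm $O(2^{-j})$. Take $z_j=T_jz$ and $b_j=-H_jz$. The bound on the edges follows from the bound on the supports of the $\mu_j$.
\end{proof}

\section{Almost Flat Bundles from Finite Covers}

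Let $M=\Gamma\backslash\tilde M$ be a closed aspherical Riemannian manifold, and fix $o\in\tilde M$. Let $q_n:M_n=\Lambda_n\backslash\tilde M\to M$ be finite covers. Let $P_n:M_n\to\End(\C^r)$ be smooth functions whose values are nonzero projections, and suppose that $P_n$ is $\varepsilon_n$-Lipschitz with $\varepsilon_n\to0$. Fix a projection $P_\infty\in\End(\C^r)$. Let $L_n$ be the number of cosets $\omega\in\Lambda_n\backslash\Gamma$ with $P_n(\omega o)\ne P_\infty$.

\begin{proposition}\label{covers}
There is an $\infty$-asymptotic homomorphism $\rho_n$, with $m_n\le r[\Gamma:\Lambda_n]$, such that for each finite $F$ and each $1\le p<\infty$,
$$\df_\infty(\rho_n,F)\le C\varepsilon_n^2,\qquad\df_p(\rho_n,F)\le C\varepsilon_n^2L_n^{1/p}.$$
For large $n$, the class $\ch_k(E^M_{\rho_n})$ is the transfer $(q_n)_!\ch_k(P_n)$.
\end{proposition}

\begin{proof}
Drop the index $n$. On $\ell^2(\Lambda\backslash\Gamma,\C^r)$, let $(\pi(g)\xi)(\omega)=\xi(\omega g)$, and let $\Pi$ be multiplication by $P(\omega o)$. The distance from $\omega go$ to $\omega o$ is at most the distance from $go$ to $o$. So for fixed $g$, the commutator $[\Pi,\pi(g)]$ has operator norm $O(\varepsilon)$. Its rank is at most $2rL$.

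Let $\phi(g)=\Pi\pi(g)\Pi$, acting on the range of $\Pi$. Then
$$\phi(gh)-\phi(g)\phi(h)=\Pi\pi(g)(1-\Pi)\pi(h)\Pi$$
has operator norm $O(\varepsilon^2)$ and rank at most $2rL$. Write $\phi(g)=\rho(g)|\phi(g)|$ with $\rho(g)$ unitary. Since
$$0\le1-|\phi(g)|\le1-\phi(g^{-1})\phi(g),$$
the difference $\rho(g)-\phi(g)$ satisfies the same two bounds. This proves the estimates on the defect.

It remains to identify the bundle. Let $W$ be the bundle over $M$ with fibres $W_y=\ell^2(q^{-1}(y),\C^r)$. Multiplication by $P$ is a projection $\mathbf P$ on $W$, whose range is the pushforward of the range of $P$. Choose the data in Definition~\ref{bundle} so that each $s_i(U_i)$ is bounded. For $y\in U_i$, define a unitary
$$J_i:W_y\to\ell^2(\Lambda\backslash\Gamma,\C^r),\qquad(J_i\xi)(\omega)=\xi(\omega s_i(y)).$$
Then $J_iJ_j^*=\pi(g_{ij})$ and $\|J_i\mathbf PJ_i^*-\Pi\|_\infty=O(\varepsilon)$. The column $J=(\chi_iJ_i)_i$ is an isometry, and the projection $J\mathbf PJ^*$ has blocks
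$$\chi_i\chi_j\,(J_i\mathbf PJ_i^*)\,\pi(g_{ij})\,(J_j\mathbf PJ_j^*)=\chi_i\chi_j\,\rho(g_{ij})+O(\varepsilon).$$
Here $\rho(g_{ij})$ is extended by zero on $\ker\Pi$, which does not affect the bundle in Definition~\ref{bundle}. So $E^M_\rho$ is isomorphic to the range of $\mathbf P$ for large $n$. A pushed-forward connection is locally the direct sum over the sheets, so the Chern character of this bundle is the transfer.
\end{proof}

In the applications we use a {\em Bott projection} on $\R^{2k}$. This is a smooth projection-valued function that equals a constant $P_\infty$ outside $[-1,1]^{2k}$, and whose form $\ch_k$ has integral $1$.

\section{Proof of Main Results}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $p\le k$. Let $z$ be a finite cycle representing $c$, and let $F$ contain the edges of its simplices. For large $n$, Propositions~\ref{represents} and~\ref{small} give
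$$|\langle\ch_k(\rho_n),c\rangle|\le C\df_k(\rho_n,F)^k\le2^{k-p}C\df_p(\rho_n,F)^p.$$

Now suppose that $p>k$ and that $c$ is $p$-negligible. After pulling back $\rho_n$, we may assume that $\Gamma=\langle S\mid R\rangle$, $z$ and $b$ are as in Definition~\ref{negligible}. Let $T(t)=\sum_{A(\sigma)>t}|b_\sigma|$. Since $p>1$,
$$\tau_b(t)=tT(t)+\int_t^\infty T(x)\,dx\le Ct^{1-p}.$$
Let $\varphi_n:\mathbb F(S)\to U(m_n)$ agree with $\rho_n$ on $S$, and put $\psi_n(g)=\varphi_n(w_g)$. By Lemma~\ref{words}, $\|\psi_n(g)-\rho_n(g)\|_\infty\to0$ for each $g$. So $\psi_n$ and $\rho_n$ have the same pairing with $c$ for large $n$. Propositions~\ref{represents} and~\ref{area} now give
$$|\langle\ch_k(\rho_n),c\rangle|=|\kappa_{\psi_n}(z)|\le C\sum_i\lambda_i^p=C\sum_{r\in R}\|\varphi_n(r)-1\|_p^p.$$
Applying Lemma~\ref{words} to the relators gives~\eqref{ineq}.

If $\rho_n$ is a $p$-asymptotic homomorphism, then the pairings tend to zero. They lie in a discrete group, so they are eventually zero.
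\end{proof}

To recover the statement of~\cite[Theorem 1.1]{G}, factor the compact set $Y\to B\Gamma$, up to homotopy, through a finite complex. Then apply Theorem~\ref{main} to a basis of the rational homology of that complex in degree $2k$.

\begin{proof}[Proof of Theorem~\ref{carnot}]
Let $M=\Gamma\backslash G$. Let $Q$ be the homogeneous dimension, so that $\delta_t$ scales Haar measure by $t^Q$. Give $G$ a left-invariant Riemannian metric in which the layers of the grading are orthogonal. Then $\delta_{1/t}$ is $\frac1t$-Lipschitz for $t\ge1$. Throughout the proof, $t=2^n$.

(1) The word metric is quasi-isometric to the Carnot--Carath\'eodory metric, which $\delta_2$ multiplies by $2$. So Lemma~\ref{dilation} applies to $\theta=\delta_2$ with $d=2$, and $c$ is $p$-negligible for $p\le w/2$. Negligibility implies~\eqref{ineq} by Theorem~\ref{main}.

Suppose that~\eqref{ineq} holds. Choose $x\in H^{2k}(M;\Q)$ of weight $w$ with $\langle x,c\rangle\ne0$. The Chern character is a rational isomorphism, so after rescaling $x$ there is a smooth projection $P$ over $M$ with $\ch_k(P)=x$. Apply Proposition~\ref{covers} with
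$$\Lambda_n=\delta_t(\Gamma),\qquad P_n(\Lambda_ng)=P(\Gamma\delta_{1/t}(g)).$$
Here $\varepsilon_n=O(1/t)$ and $L_n\le t^Q$. If we identify $M_n$ with $M$ by $\delta_t$, then $P_n$ becomes $P$, and $q_n$ becomes the self-cover $\Delta$ of $M$ induced by $\delta_t$. We have $\Delta^*x=t^wx$ and $\Delta_!\Delta^*=t^Q$, so $\Delta_!x=t^{Q-w}x$. Thus~\eqref{ineq} gives
$$t^{Q-w}|\langle x,c\rangle|\le Ct^{Q-2p}$$
for large $n$. Hence $p\le w/2$.

(2) By (1), it suffices to detect $c$ when $p>w/2$. Let $\Lambda\backslash H$ be the given graded subnilmanifold, where $\Lambda=\Gamma\cap H$. It has codimension $2k$, and its Poincar\'e dual $x_H$ satisfies $\langle x_H,c\rangle\ne0$. Suppose that $\delta_t$ scales the Haar measure of $H$ by $t^{Q'}$. Then the fundamental class of $\Lambda\backslash H$ has weight $Q'$, and so $x_H$ has weight $Q-Q'$. Therefore $w=Q-Q'$, and $\delta_t$ scales the $G$-invariant measure on $X=H\backslash G$ by $t^w$.

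The space $X$ is diffeomorphic to $\R^{2k}$. Let $P$ be a Bott projection on $X$, equal to $P_\infty$ outside a compact neighborhood $Z$ of the base point. The function $g\mapsto P(Hg)$ is left $H$-invariant and is constant outside a set that is compact modulo $H$. It is therefore Lipschitz. So $g\mapsto P(H\delta_{1/t}(g))$ is $O(1/t)$-Lipschitz. It descends to $\Lambda\backslash G$, where it equals $P_\infty$ outside the preimage $Z_t$ of $\delta_t(Z)$. The set $Z_t$ is compact because $\Lambda\backslash H$ is compact.

We count the points of $\Lambda\backslash\Gamma$ in $Z_t$. Let $U$ be a compact neighborhood of $1$ whose left $\Gamma$-translates are disjoint. The sets $\omega U$, for $\omega\in(\Lambda\backslash\Gamma)\cap Z_t$, are disjoint and lie over $\delta_t(Z)U=\delta_t(Z\,\delta_{1/t}(U))$. This subset of $X$ has measure $O(t^w)$. So there are $O(t^w)$ such points.

Choose a compact set $K_t\subseteq G$ that projects onto a neighborhood of $Z_t$. Only finitely many $\gamma\in\Gamma\setminus\Lambda$ satisfy $\gamma K_t\cap K_t\ne\emptyset$. By Mal'cev's theorem, every subgroup of a finitely generated nilpotent group is an intersection of subgroups of finite index (see~\cite{Seg}). So some subgroup $\Lambda_n\supseteq\Lambda$ of finite index contains none of these $\gamma$. A neighborhood of $Z_t$ then embeds in $M_n=\Lambda_n\backslash G$. Transplant our function to this neighborhood, and extend it by $P_\infty$ to obtain $P_n$.

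We have $\varepsilon_n=O(1/t)$ and $L_n=O(t^w)$. The class $\ch_k(P_n)$ is, up to sign, the Thom class of $\Lambda\backslash H\subseteq M_n$, so its transfer is $\pm x_H$. Proposition~\ref{covers} gives maps $\rho_n$ with
$$\langle\ch_k(\rho_n),c\rangle=\pm\langle x_H,c\rangle\ne0,\qquad\df_p(\rho_n,F)\le Ct^{-2+w/p}.$$
The defect tends to zero when $p>w/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{heis}]
The Dehn function is quadratic for $d\ge2$~\cite{All}, and the integer lattice is preserved by $\delta_2$. Let $V$ be the rational first layer, with its symplectic form $\omega$. Let $\zeta$ be the dual of the central generator. It has weight $2$, and $d\zeta=\pm\omega$. By Nomizu's theorem,
$$H^i(\Gamma;\Q)\cong\big({\textstyle\bigwedge^i}V^*/\omega\wedge{\textstyle\bigwedge^{i-2}}V^*\big)\oplus\zeta\wedge\ker\big(\omega\wedge\cdot:{\textstyle\bigwedge^{i-1}}V^*\to{\textstyle\bigwedge^{i+1}}V^*\big).$$
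By the linear hard Lefschetz theorem, the second summand vanishes for $i\le d$, and the first vanishes for $i>d$. So $c$ has weight $2k$ if $2k\le d$, and weight $2k+1$ otherwise. It remains to check the hypothesis of Theorem~\ref{carnot}(2).

If $2k\le d$, then $H^{2k}$ is spanned by products of $2k$ independent rational linear forms on $V$. Each product is a multiple of the Poincar\'e dual of a graded subnilmanifold, namely the one given by the common kernel of the forms together with the center.

If $2k>d$, put $i=2d+1-2k\le d$. Then $H_i(\Gamma;\Q)$ is the space of primitive $i$-vectors, which is an irreducible representation of $Sp(V)$. It is therefore spanned by the volume elements of rational isotropic $i$-planes. Each such plane gives a graded subtorus. By Poincar\'e duality, $c$ has nonzero intersection number with one of these tori.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{jets}]
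Let $d=2k-1\ge3$. Let $G=\R[x_1,\dots,x_d]_{\le j}\rtimes\R^d$, where $\R^d$ acts by translation on the polynomials of degree at most $j$. Let $\Gamma=\Z[x_1,\dots,x_d]_{\le j}\rtimes\Z^d$. The group $G$ is the jet group $J^j(\R^d)$. It is a Carnot group with dilations
$$\delta_t(\phi,a)=(t^{j+1}\phi(\cdot/t),ta),$$
and $\delta_2(\Gamma)\subseteq\Gamma$. The Dehn function is quadratic by~\cite[Theorem 1]{You} if $j\ge1$, and because $\Gamma$ is abelian if $j=0$.

Let $B\cong\R^{2k}$ be the subgroup generated by the constants and the translations. Let $c$ be the class of the torus $(\Gamma\cap B)\backslash B$. Its weight is $d+j+1=2k+j$. Let $H$ be the group of polynomials that vanish at $0$. Every element of $G$ factors uniquely as an element of $B$ times an element of $H$, and for an element of $\Gamma$ both factors lie in $\Gamma$. So the torus meets $(\Gamma\cap H)\backslash H$ transversally in a single point. Theorem~\ref{carnot}(2) applies.
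\end{proof}

\begin{proof}[Proof of Theorem~\ref{exp}]
Take $z_j$ and $b_j$ from Lemma~\ref{folner}. By~\eqref{dehn}, the simplices of $b_j$ have area at most $e^{o(j)}$, which is $O(2^{j/p})$ for every finite $p$. Apply Lemma~\ref{sum} with $w=1$, and then Theorem~\ref{main}.
\end{proof}

The last proof uses the following stable uniqueness theorem.

\begin{theorem}[Dadarlat and Glebe {\cite[Theorem 1.2]{DG}}]\label{unique}
Let $\Gamma$ be countable, torsion-free, residually finite and amenable. Given a finite set $F\subseteq\Gamma$ and $\varepsilon>0$, there are a finite set $F'\subseteq\Gamma$, a number $\delta>0$ and a compact set $Y\subseteq B\Gamma$ with the following property. Suppose that $\rho,\rho':\Gamma\to U(m)$ satisfy $\df_\infty(\rho,F')+\df_\infty(\rho',F')<\delta$, and that $[E^Y_\rho]=[E^Y_{\rho'}]$ in $K^0(Y)$. Then there are a finite-dimensional unitary representation $\pi$ and a unitary $u$ with
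$$\|u(\rho(g)\oplus\pi(g))u^*-\rho'(g)\oplus\pi(g)\|_\infty<\varepsilon\qquad(g\in F).$$
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{example}]
{\em The group.} Let $\OO=\Z[\sqrt2,\sqrt3]$. Its four real embeddings realize it as a lattice in $\R^4$. The units
$$u_1=3+2\sqrt2,\qquad u_2=2+\sqrt3,\qquad u_3=5+2\sqrt6$$
are totally positive and have norm one. The Galois group is $\{1,\alpha_1,\alpha_2,\alpha_3\}$, where $\alpha_i$ fixes $u_i$ and inverts the other two units. The vectors $\log u_i\in\R^4$ lie in distinct eigenspaces of the Galois action. So they are independent, and they span a lattice in $\mathfrak a=\{h\in\R^4:\sum h_i=0\}$.

Let $U_0=\langle u_1^2,u_2^2,u_3^2\rangle$. Let $K\subseteq GL(\OO)$ be the group
$$K=U_0\cdot\{1,\ u_1\alpha_1,\ u_2u_3\alpha_2,\ u_1u_2u_3\alpha_3\}.$$
An element of $K\setminus U_0$ has the form $u\alpha_i$, where the exponent of $u_i$ in $u$ is odd. Its square is a nontrivial power of $u_i$. So $K$ is torsion-free; it is the Hantzsche--Wendt group.

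Put $\Gamma=\OO\rtimes K$, which is torsion-free and virtually polycyclic. It acts isometrically on $G=\R^4\rtimes\mathfrak a$ with the metric $\sum(e^{-2h_i}dy_i^2+dh_i^2)$. Here $\OO$ translates $y$, a unit $u$ sends $(y,h)$ to $(uy,h+\log u)$, and the Galois group permutes the coordinates. The action is proper and cocompact, and hence free. Let $M=\Gamma\backslash G$.

The group $G$ is $\mathrm{Sol}_7$, which has quadratic Dehn function (\cite[5.A$_9$]{Gr93}, \cite{Dru}; see also~\cite[Theorem 3.1]{CT}). The same therefore holds for $\Gamma$. We can change $y_i$ by $x$ along a path of length $O(\log(2+|x|))$, by first raising $h_i$ to $\log(2+|x|)$. So Theorem~\ref{exp} applies with $N=\OO$.

We compute the rational homology from the spectral sequence with terms $H_s(K;\bigwedge^i(\OO\otimes\Q))$. For $0<i<4$, the group $U_0$ acts on $\bigwedge^i\R^4$ by nontrivial characters, so these terms vanish. For $i=0,4$, the action of $K$ on the coefficients is trivial. The group $H_s(K;\Q)$ is the space of Galois coinvariants of $\bigwedge^s(U_0\otimes\Q)$. This is $\Q$ for $s=0,3$ and is zero otherwise. Hence $H_*(\Gamma;\Q)$ is $\Q$ in degrees $0,3,4,7$ and is zero in all other degrees. In degree $4$ it is spanned by the fundamental class $c$ of $\OO$, which maps to zero in $H_4(K;\Q)$.

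{\em Part} (1). The only positive even degree is $4$, so Theorem~\ref{exp} gives the vanishing. For the second assertion we follow the proof of~\cite[Corollary 1.4]{G}. For large $n$, the class $[E^M_{\rho_n}]-m_n$ is torsion in $K^0(M)$. Let $r$ be the order of the torsion subgroup. Apply Theorem~\ref{unique} to the trivial representation of dimension $rm_n$ and to $\rho_n^{\oplus r}$. Letting $F$ grow and $\varepsilon$ shrink slowly gives $\pi_n$ and $\pi'_n$.

{\em The lower bound in} (3). Take $b=\sum b_j$ from Lemma~\ref{folner}. The simplices of $b_j$ have area $O((j+1)^2)$, so $\tau_b(t)\le Ce^{-\eta_0\sqrt t}$ for some $\eta_0>0$. Define $\varphi_n$ and $\psi_n$ as in the proof of Theorem~\ref{main}. Let $F$ be the union of the finite sets that Lemma~\ref{words} gives for the relators. There are at most $|R|m_n$ singular values $\lambda_i$, and each is at most $C\df_\infty(\rho_n,F)$. So for some $\eta_1>0$, Propositions~\ref{represents} and~\ref{area} give
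$$|\langle\ch_2(\rho_n),c\rangle|\le Cm_n\exp\big(-\eta_1\df_\infty(\rho_n,F)^{-1/2}\big).$$
Nonzero pairings are bounded away from zero, so any $\eta<\eta_1$ works.

{\em Part} (2) {\em and optimality in} (3). The functions $v_i=e^{-h_i}y_i$ are $U_0$-invariant and satisfy $|dv_i|\le1+|v_i|$. Hence $\Phi=(\arsinh v_i)_i:G\to\R^4$ is Lipschitz. Let $P$ be a Bott projection on $\R^4$. Then $P(\Phi/n)$ is $U_0$-invariant and $O(1/n)$-Lipschitz, and it equals $P_\infty$ outside $\{\max|v_i|\le e^n\}$.

Let $l=\lceil4e^n\rceil$. The translates of the open set $\{\max|v_i|<2e^n\}$ by $l\OO$ are disjoint. Indeed, if the translate by $x$ meets the set, then $\prod|x_i|<(4e^n)^4$, because $\sum h_i=0$. On the other hand, a nonzero $x\in l\OO$ has $\prod|x_i|\ge l^4$.

So we may periodize $P(\Phi/n)$ to obtain a projection $P_n$ on $\Lambda_n\backslash G$, where $\Lambda_n=l\OO\rtimes U_0$ has index $4l^4$. The transfer of $c$ is represented by four tori $l\OO\backslash\R^4$. They are coherently oriented, since $K$ preserves the orientation of $\R^4$. The form $\ch_2(P_n)$ has integral $1$ on each of them. Proposition~\ref{covers} gives maps $\rho_n$ with
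$$\langle\ch_2(\rho_n),c\rangle=\pm4,\qquad m_n\le Ce^{4n},\qquad\df_\infty(\rho_n,F)\le Cn^{-2}$$
for each finite $F$ and all large $n$. This proves optimality in (3), and shows that $c$ is detected in the operator norm. The pairing is unchanged by perturbations that tend to zero in operator norm, so the rest of (2) follows from (1).
\end{proof}

\begin{remark}\label{degree2}
No nonzero class $c$ of degree two is $p$-negligible for $p>1$. To see this, we may assume that $\Gamma$ is finitely presented. Represent a class in $H^2(\Gamma;\R)$ by a central extension, lift the generators, and use the words $w_g$ to define a section. The resulting cocycle $x$ satisfies $|x(\sigma)|\le CA(\sigma)$. If $z=\partial b$ as in Definition~\ref{negligible}, then $\sum|b_\sigma|A(\sigma)<\infty$, and so $x(z)=\sum b_\sigma x(\partial\sigma)=0$. Thus $c=0$.

On the other hand, there are Frobenius stable lattices with nonzero second rational homology~\cite{BLSW}, and none of their classes is detected in the $2$-norm. So the hypothesis of Theorem~\ref{main} is not necessary for vanishing in arbitrary groups.
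\end{remark}

\begin{thebibliography}{99}

\bibitem{All} D.~Allcock, {\em An isoperimetric inequality for the Heisenberg groups}, Geom. Funct. Anal. 8 (1998), 219--233.

\bibitem{BLSW} U.~Bader, A.~Lubotzky, R.~Sauer and S.~Weinberger, {\em Stability and instability of lattices in semisimple groups}, J. Anal. Math. 151 (2023), 1--23.

\bibitem{CGM} A.~Connes, M.~Gromov and H.~Moscovici, {\em Conjecture de Novikov et fibr\'es presque plats}, C. R. Acad. Sci. Paris S\'er. I Math. 310 (1990), 273--277.

\bibitem{CT} Y.~Cornulier and R.~Tessera, {\em Metabelian groups with quadratic Dehn function and Baumslag--Solitar groups}, Confluentes Math. 2 (2010); arXiv:1003.0148.

\bibitem{Dad} M.~Dadarlat, {\em Obstructions to matricial stability of discrete groups and almost flat K-theory}, Adv. Math. 384 (2021), 107722.

\bibitem{DG} M.~Dadarlat and F.~Glebe, {\em On Chern classes of almost representations}, arXiv:2509.23950.

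\bibitem{DGLT} M.~De Chiffre, L.~Glebsky, A.~Lubotzky and A.~Thom, {\em Stability, cohomology vanishing, and nonapproximable groups}, Forum Math. Sigma 8 (2020), e18.

\bibitem{Dru} C.~Dru\c tu, {\em Filling in solvable groups and in lattices in semisimple groups}, Topology 43 (2004), 983--1033.

\bibitem{EL} A.~Engel and C.~L\"oh, {\em Polynomially weighted $\ell^p$-completions and group homology}, arXiv:1903.11486.

\bibitem{ExL} R.~Exel and T.~Loring, {\em Almost commuting unitary matrices}, Proc. Amer. Math. Soc. 106 (1989), 913--915.

\bibitem{frob} F.~Glebe, {\em Frobenius non-stability of nilpotent groups}, arXiv:2209.05425.

\bibitem{cup} F.~Glebe, {\em A cup product obstruction to Frobenius stability}, arXiv:2312.01533.

\bibitem{G} F.~Glebe, {\em Vanishing of topological invariants for unnormalized Schatten $p$ multiplicative maps}, arXiv preprint, September 2025.

\bibitem{Gr82} M.~Gromov, {\em Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982), 5--99.

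\bibitem{Gr93} M.~Gromov, {\em Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem{Gr96} M.~Gromov, {\em Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, Progr. Math. 132, Birkh\"auser, 1996, 1--213.

\bibitem{JOR} R.~Ji, C.~Ogle and B.~Ramsey, {\em $\mathcal B$-bounded cohomology and applications}, arXiv:1004.4677.

\bibitem{Kaz} D.~Kazhdan, {\em On $\varepsilon$-representations}, Israel J. Math. 43 (1982), 315--323.

\bibitem{LO} A.~Lubotzky and I.~Oppenheim, {\em Non $p$-norm approximated groups}, arXiv:1807.06790.

\bibitem{Nom} K.~Nomizu, {\em On the cohomology of compact homogeneous spaces of nilpotent Lie groups}, Ann. of Math. 59 (1954), 531--538.

\bibitem{Seg} D.~Segal, {\em Polycyclic groups}, Cambridge Tracts in Math. 82, Cambridge Univ. Press, 1983.

\bibitem{You} R.~Young, {\em Filling inequalities for nilpotent groups through approximations}, Groups Geom. Dyn. 7 (2013); arXiv:math/0608174.

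\end{thebibliography}

\end{document}
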